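\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Ur}{\mathbb U}
\newcommand{\e}{\varepsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Isometric actions on spaces of continuous functions]
{Fixed point-free isometric actions on spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen Van Th\'e and Pestov that a topological group is non-precompact exactly when it has a fixed point-free, and even a strongly moving, continuous affine isometric action on a Banach space. The group acts on a compact space with two fixed points, and our Banach space consists of the continuous functions equal to $0$ at one of them and to $1$ at the other. Lipschitz-free spaces are not needed. The same function space is an equivariant retract of the Urysohn space when the group is $\omega$-bounded, and this yields the version of the theorem for the Holmes space.
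\end{abstract}

\maketitle

\section{Introduction}

A topological group has property $(FH)$ if each of its continuous affine isometric actions on a Hilbert space fixes a point. Among second countable locally compact groups this singles out the Kazhdan groups \cite{BdlHV}. When Hilbert spaces are replaced by reflexive spaces, only the compact groups in that class remain, by a result of Haagerup and Przybyszewska \cite{HP}.

Nguyen Van Th\'e and Pestov \cite{NP} treated the case where both the group and the Banach space are arbitrary. Their main theorem (\cite{NP}, Th.~5.8) identifies the groups with the fixed point property as the precompact ones. It also provides every other group with a {\em strongly moving} action, under which each finite set can be moved off itself by a distance that does not depend on the set. For separable groups, and more generally for $\omega$-bounded ones, they obtain such an action on the Holmes space $\langle\Ur\rangle$ ({\em ibid.}, Th.~6.1). See Rosendal \cite{rosendal} for the place of these results among boundedness properties of Polish groups.

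The original proof, the only one we know of, starts from the criterion of Solecki \cite{solecki} and Uspenskij \cite{Usp08}: a non-precompact group $G$ has a neighbourhood $V$ of the identity such that $FVF\neq G$ for all finite $F$. This gives a strongly moving action on a metric quotient $X$ of $G$, which must then be linearized. One constructs the Lipschitz-free space over $X$, proves an affine universal property, and uses it to extend the action. Finally, the moving property is recovered by a duality computation with finitely supported vectors and a density argument.

The aim of this note is to remove the linearization altogether. Suppose $G$ acts on a compact space $K$ and fixes two distinct points $\zero$ and $\one$. Then $G$ already acts by affine isometries on
\[E=\{\xi\in C(K)\colon \xi(\zero)=0,\ \xi(\one)=1\}.\]
Finitely many members of $E$ are all close to $0$ near $\zero$ and close to $1$ near $\one$. Hence any group element carrying a point near $\zero$ to a point near $\one$ moves each of them far from all of them. For $K$ we take the $1$-Lipschitz functions from $G$ to $[0,1]$, with respect to a suitable pseudometric. The group element is found by a short induction, which replaces the appeal to the Solecki--Uspenskij criterion. This proves the full theorem, with bounded orbits (Theorem \ref{th:main}). Beyond elementary facts about compactness, we quote only the existence of continuous left-invariant pseudometrics.

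The space $E$ also simplifies the passage to the Holmes space (Theorem \ref{th:holmes}). As in \cite{NP}, we rely here on the theorems of Kat\v etov and Holmes. However, the moving property need not be established anew along Kat\v etov's tower: one formula retracts the tower equivariantly onto $E$.

Several ingredients are old. The induction is that of Neumann's separation lemma \cite{BBMN}. Conant and Hanson (\cite{CH}, Lemma 3.1) adapted it to metric spaces, and Bouziad and Troallic \cite{BT} used a closely related induction to prove the Solecki--Uspenskij criterion. The compact $G$-space $K$ is classical, and the property of it that we need is essentially contained in the work of Pachl (\cite{pachl}, Sections 2--4), where the constants $0$ and $1$ also serve to detect precompactness; cf.\ \cite{KMPZ}, Section 5, for permutation groups. The truncated distance function used below appears as a test function in \cite{NP}. Restricting a linear representation to an invariant affine subspace is a folklore device, familiar from the functions of sum one in $\ell^1(\Gamma)$. What we add is the choice of $E$ and the two arguments it makes possible.

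\section{Preliminaries on groups and affine actions}

\subsection{Affine actions}
Banach spaces are real. A non-empty closed affine subspace of a Banach space is regarded as a Banach space by choosing an origin in it. This choice affects neither distances nor affine maps. An isometric action is jointly continuous as soon as all its orbit maps are continuous. The distance between two sets is the infimum of the distances between their points, with $\inf\emptyset=\infty$.

\begin{definition}[\cite{NP}]
An isometric action of $G$ on a metric space $(X,\rho)$ is {\em strongly moving} if, for some constant $\e_0>0$, each finite $F\subseteq X$ has a translate $gF$ with $\rho(F,gF)\geq\e_0$.
\end{definition}

Such an action has no fixed point, as one sees by taking singletons for $F$.

\subsection{\label{ss:d}Pseudometrics}
A topological group $G$ is {\em precompact} if for each neighbourhood $V$ of the identity $e$ there is a finite $B\subseteq G$ with $BV=G$. Suppose this fails for $V$. The Birkhoff--Kakutani construction (\cite{HR}, Th.~8.2) gives, for any neighbourhood of $e$, a continuous left-invariant pseudometric $d$ on $G$ whose open ball of radius $2$ about $e$ lies in that neighbourhood. Apply it to $V$. A point outside $BV$ is at distance at least $2$ from $B$, so
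\begin{equation}\label{eq:far}
\text{for every finite $B\subseteq G$ there is $c\in G$ with $d(c,B)\geq 2$.}
\end{equation}

\subsection{Precompact groups}
The easy half of the theorem is a case of Kakutani's fixed point theorem \cite{kakutani}. We include the classical argument.

\begin{proposition}\label{p:precompact}
Every continuous affine isometric action of a precompact group $G$ on a Banach space fixes a point.
\end{proposition}

\begin{proof}
Orbits are totally bounded: if $V=\{g\colon\norm{gx-x}<\e\}$ and $BV=G$, then $Bx$ is an $\e$-net in $Gx$. The closed convex hull $C$ of an orbit is therefore compact and invariant. The diameter $\sup_g\norm{x-gx}$ of $Gx$ is a $2$-Lipschitz function of $x$, so it attains its minimum $\delta$ over $C$ at some $x$.

Suppose $\delta>0$, and let $y\in C$ be the mean of a $\delta/2$-net $x_1,\ldots,x_n$ in $Gx$. Each point of $Gx$ is within $\delta$ of all the $x_i$ and within $\delta/2$ of one of them, hence within $\delta-\delta/(2n)$ of $y$. The same bound holds for each $gy$, since it is a mean of points of $Gx$. This contradicts minimality. Thus $\delta=0$ and $x$ is fixed.
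\end{proof}

\section{Compact spaces of Lipschitz functions}

Fix a non-precompact group $G$ and a pseudometric $d$ as in Paragraph \ref{ss:d}. Neumann's lemma takes the following form (cf.\ \cite{BBMN,CH}).

\begin{lemma}\label{l:sep}
For all finite $A,B\subseteq G$ there is $g\in G$ with $d(gA,B)\geq1$.
\end{lemma}

\begin{proof}
We use induction on $\abs A$, for all $B$ at once, the case $A=\emptyset$ being trivial. Let $a\in A$ and $A'=A\setminus\{a\}$. Choose $c$ with $d(c,B)\geq2$ and then, by induction, $k$ with
\[d(kA',\,B\cup Bc^{-1}B)\geq1.\]
If $d(ka,B)\geq 1$, take $g=k$. Otherwise $d(ka,b)<1$ for some $b\in B$, and we take $g=cb^{-1}k$. Then $d(ga,c)<1$, so $d(ga,B)\geq1$, while $d(gA',B)=d(kA',bc^{-1}B)\geq1$.
\end{proof}

Let $K$ be the set of all $1$-Lipschitz functions $f\colon(G,d)\to[0,1]$, with the topology of pointwise convergence. It is closed in $[0,1]^G$, hence compact. The group acts on $K$ by $(gf)(x)=f(g^{-1}x)$, and the action is jointly continuous because
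\[\abs{(gf)(x)-(g_0f_0)(x)}\leq d(g^{-1}x,g_0^{-1}x)+\abs{f(g_0^{-1}x)-f_0(g_0^{-1}x)}.\]
The constant functions $\zero$ and $\one$ are fixed points.

\begin{lemma}\label{l:link}
If $U_0$ and $U_1$ are neighbourhoods of $\zero$ and $\one$ in $K$, then $gf\in U_1$ for some $f\in U_0$ and $g\in G$.
\end{lemma}

\begin{proof}
There is a non-empty finite $A\subseteq G$ such that, for $i=0,1$, every member of $K$ equal to $i$ on $A$ lies in $U_i$. By Lemma \ref{l:sep}, choose $g$ with $d(gA,A)\geq1$. The function $f=\min\{1,d(\cdot,A)\}$ equals $0$ on $A$, and $gf=\min\{1,d(\cdot,gA)\}$ equals $1$ on $A$.
\end{proof}

\section{Banach spaces of continuous functions}

The group $G$ acts on $C(K)$ by the linear isometries $(g\xi)(f)=\xi(g^{-1}f)$. This action is continuous, since $\xi(g^{-1}f)$ is jointly continuous in $(g,f)$ and $K$ is compact. The closed affine subspace
\[E=\{\xi\in C(K)\colon \xi(\zero)=0,\ \xi(\one)=1\}\]
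is invariant, and it contains the evaluation $f\mapsto f(e)$. So $E$ is a Banach space on which $G$ acts continuously by affine isometries.

\begin{proposition}\label{p:moving}
The action of $G$ on $E$ is strongly moving.
\end{proposition}

\begin{proof}
Let $F\subseteq E$ be finite. All members of $F$ are less than $1/3$ on some neighbourhood $U_0$ of $\zero$, and greater than $2/3$ on some neighbourhood $U_1$ of $\one$. Take $f$ and $g$ from Lemma \ref{l:link}. For all $\xi,\eta\in F$,
\[\norm{\eta-g\xi}\geq(\eta-g\xi)(gf)=\eta(gf)-\xi(f)>1/3.\qedhere\]
\end{proof}

We have reached the main theorem.

\begin{theorem}[Nguyen Van Th\'e and Pestov]\label{th:main}
Let $G$ be any topological group. Each of these statements implies the other two.
\begin{enumerate}
\item The group $G$ is not precompact.
\item Some continuous affine isometric action of $G$ on a Banach space has no fixed point.
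\item Some continuous affine isometric action of $G$ on a Banach space is strongly moving.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:moving} gives $(1)\Rightarrow(3)$, the implication $(3)\Rightarrow(2)$ is immediate, and Proposition \ref{p:precompact} gives $(2)\Rightarrow(1)$.
\end{proof}

\begin{remark}
All orbits in $E$ are bounded, since they lie on spheres of $C(K)$. Replacing $1/3$ and $2/3$ by $\e$ and $1-\e$ shows that any constant $\e_0<1$ will do.
\end{remark}

\begin{remark}
Any proof of $(1)\Rightarrow(3)$ has to contain the Solecki--Uspenskij criterion, as ours does in Lemma \ref{l:sep}. Indeed, take a strongly moving action with constant $\e_0$ and a vector $\xi$, and put $V=\{g\colon\norm{g\xi-\xi}<\e_0\}$. If $F\subseteq G$ is finite and symmetric, an element moving $F\xi$ off itself by $\e_0$ lies outside $FVF$.
\end{remark}

\begin{remark}
For $(1)\Rightarrow(2)$ alone, even Lemma \ref{l:sep} can be omitted. Let $\xi\in C(K)$ be invariant, let $f\in K$ and $x\in G$, and put $f'=\min\{f,d(\cdot,x)\}$. The functions $gf$ and $gf'$ differ only on the open unit ball about $gx$. By (\ref{eq:far}), they can be made to agree on any prescribed finite set. As $\xi$ is invariant and uniformly continuous, $\xi(f)=\xi(f')$. Repeating this, we find that $\xi$ takes the value $\xi(\one)$ at $\min\{1,d(\cdot,A)\}$ for every finite $A$. These functions converge to $\zero$ as $A$ increases, so $\xi(\zero)=\xi(\one)$ and $\xi\notin E$.
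\end{remark}

\section{Retracts of the Urysohn space and the Holmes space}

In this section we transfer the action to the Holmes space. A topological group is {\em $\omega$-bounded} if each neighbourhood of the identity has countably many left translates that cover the group. Separable groups are $\omega$-bounded.

The {\em Urysohn space} $\Ur$ is the unique complete separable metric space that contains a copy of every separable metric space and in which every isometry between finite subsets extends to a surjective isometry. Holmes \cite{holmes} proved that, up to linear isometry, just one Banach space is the closed linear span of an isometric copy of $\Ur$ containing $0$. This is the {\em Holmes space} $\langle\Ur\rangle$.

\begin{theorem}[Nguyen Van Th\'e and Pestov]\label{th:holmes}
If $G$ is $\omega$-bounded, Theorem \ref{th:main} remains true when the Banach space in $(2)$ and $(3)$ is required to be $\langle\Ur\rangle$.
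\end{theorem}

Only $(1)\Rightarrow(3)$ needs proof. Let $G$ be $\omega$-bounded and not precompact, and keep $d$, $K$ and $E$ as above. Then $G$ has a countable $d$-dense subset, and members of $K$ are determined by their values on it. Hence $K$ is metrizable and $E$ is separable.

We recall Kat\v etov's construction \cite{katetov}. For a non-empty metric space $(Y,\rho)$, let $Y^*$ consist of the functions $p\colon Y\to\R$ that satisfy
\[\abs{p(y)-p(z)}\leq\rho(y,z)\leq p(y)+p(z)\qquad(y,z\in Y)\]
and have a finite {\em support} $S\subseteq Y$, meaning that
\[p(y)=\min_{s\in S}\bigl(p(s)+\rho(s,y)\bigr)\qquad(y\in Y).\]
With the supremum distance, $Y^*$ contains $Y$ isometrically through $y\mapsto\rho(y,\cdot)$. Kat\v etov's theorem states that, for separable $Y$, the completion of the union of the tower $Y\subseteq Y^*\subseteq Y^{**}\subseteq\cdots$ is isometric to $\Ur$.

As Uspenskij observed \cite{Usp90}, a continuous isometric action on $Y$ extends to $Y^*$ by $gp=p\circ g^{-1}$. The extension is continuous, because $\norm{gp-hp}\leq\max_{s\in S}\rho(gs,hs)$. Starting from $Y=E$, iterating and completing, we obtain a continuous isometric action of $G$ on $\Ur\supseteq E$.

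\begin{proposition}\label{p:retract}
There is an equivariant $1$-Lipschitz retraction $r\colon\Ur\to E$.
\end{proposition}

\begin{proof}
Begin with the identity map of $E$. Since $E$ is complete, it suffices to extend an equivariant $1$-Lipschitz map $r\colon Y\to E$ to a map of the same kind on $Y^*$. We average the two McShane--Whitney extension formulas (cf.\ \cite{mcshane}). For $p\in Y^*$, define functions on $K$ by
\[p^+=\inf_{y\in Y}\bigl(r(y)+p(y)\bigr),\qquad
p^-=\sup_{y\in Y}\bigl(r(y)-p(y)\bigr),\]
where the bounds are pointwise and each number $p(y)$ is read as a constant function. Put $r^*(p)=(p^++p^-)/2$.

Let $S$ be a finite support of $p$. For each $y$ there is $s\in S$ with $p(y)=p(s)+\rho(s,y)$, and $\norm{r(y)-r(s)}\leq\rho(s,y)$. So both bounds may be taken over $S$ alone, and $p^\pm\in C(K)$. At $\zero$ the function $p^\pm$ equals $\pm\inf p$, and at $\one$ it equals $1\pm\inf p$. Hence $r^*(p)\in E$.

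The defining formulas give $(gp)^\pm=g(p^\pm)$ and $\norm{p^\pm-q^\pm}\leq\norm{p-q}$, so $r^*$ is equivariant and $1$-Lipschitz. It extends $r$, because $\rho(y,\cdot)$ has support $\{y\}$ and vanishes at $y$.
\end{proof}

Holmes's theorem allows us to span $\langle\Ur\rangle$ by any copy of $\Ur$. We choose one that has $r$ as a coordinate.

\begin{proof}[Proof of Theorem \ref{th:holmes}]
Write $\rho$ for the metric of $\Ur$ and fix $y_0\in\Ur$. Let $L=\rho(y_0,\cdot)+\ell^\infty(\Ur)$, an affine space of functions on $\Ur$ with the supremum distance. It contains every $\rho(y,\cdot)$, and $G$ acts on it by the affine isometries $\phi\mapsto\phi\circ g^{-1}$. Give $L\times E$ the maximum distance and the diagonal action. Then
\[j\colon\Ur\to L\times E,\qquad j(y)=\bigl(\rho(y,\cdot),\,r(y)\bigr),\]
is an equivariant isometric embedding. The closed affine hull $H$ of $j(\Ur)$ is invariant, and with $j(y_0)$ as origin it is the Holmes space.

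The points of $L\times E$ with continuous orbit map form a closed affine subspace containing $j(\Ur)$, so the action on $H$ is continuous. The projection $\pi\colon H\to E$ is equivariant and $1$-Lipschitz. Thus, for finite $F\subseteq H$, the distance from $F$ to $gF$ is at least the distance from $\pi(F)$ to $g\pi(F)$. By Proposition \ref{p:moving}, the action on $H$ is strongly moving.
\end{proof}

\begin{remark}
If one only wants a single separable Banach space serving all $\omega$-bounded groups, $E$ itself will do. For a $d$-dense sequence $(x_n)$, the map $f\mapsto(2^{-n}f(x_n))_n$ embeds $K$ affinely as a compact convex subset of $\ell^2$. This set is infinite-dimensional: by (\ref{eq:far}) there are points $c_1,c_2,\ldots$ at mutual distances at least $2$, and the functions $\max\{0,1-d(\cdot,c_n)\}\in K$ are linearly independent. By Keller's theorem, such a set is homeomorphic to the Hilbert cube $Q$, and the homeomorphisms of $Q$ act transitively on ordered pairs of distinct points (see \cite{vM} for both facts). So, whatever the group, $E$ is isometric to the Banach space of continuous functions on $Q$ vanishing at two given points.
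\end{remark}

\end{document}
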